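\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Pareto regret frontier with more than two experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We address Koolen's question of which regret budgets, one for each expert, a player can meet simultaneously when there are more than two experts. For binary prediction with any number of experts and any horizon, we give an explicit criterion that is sharp up to a factor $e/(e-1)$ in the smallest budget. We also prove that the budgets $\sqrt{T\log(1/q_i)}$ can be met for every prior $q$, even under general bounded losses, and that the constant one is optimal for every number of experts. The proofs yield an exact identity at finite horizon that resembles the product structure of the value when one expert is far ahead, found by Calder and Drenska.
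\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}

In prediction with expert advice, a player makes $T$ decisions with the help of $n$ experts, and is then compared with each of them. The classical theory, which goes back to Hannan~\cite{hannan} and Cover~\cite{cover}, asks for one bound on the regret to all experts. Exponential weights achieves $\sqrt{(T/2)\log n}$, and this is asymptotically optimal for large $T$ and $n$~\cite{cfhhsw}. Often, however, one expert is a trusted default, or the experts are ranked by complexity. One then prescribes a separate budget $r_i$ for each expert. The vector $r$ is \emph{realizable} if the player can keep the regret to expert $i$ at most $r_i$ for all $i$ at once, and the minimal realizable vectors form the \emph{Pareto regret frontier}.

Koolen~\cite{koolen} introduced this frontier and computed it for two experts. He also studied the budgets attached to a prior distribution $q$,
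\begin{equation}\label{eq:prior}
 r_i=\sqrt{c\,T\log(1/q_i)}\qquad(1\leq i\leq n).
\end{equation}
He obtained $c=1$ for two experts, and a larger constant for general $n$ by combining two-expert strategies recursively. He left open the optimal trade-offs for $n>2$, and with them the best value of $c$.

Three lines of work bear on this problem. The first protects one benchmark at a moderate cost to the others~\cite{evendar,kapralov,sani}; see~\cite{lattimore} for bandit feedback. These results concern orders of magnitude. The second consists of parameter-free algorithms~\cite{normalhedge,orabona,zcp,freund}, whose guarantees depend on a prior. To our knowledge, the smallest leading constant they provide corresponds to $c=2$~\cite{zcp}, and it comes with an additive term of order $\sqrt T$ that does not vanish as $q_i\to1$. The third computes the minimax value from an arbitrary initial state, of which the frontier is a level set. Following Gravin, Peres and Sivan~\cite{gps} and Drenska and Kohn~\cite{dk}, the limit of this value as $T\to\infty$ has been found explicitly for $n\leq5$~\cite{abg,bez,cdfive}; see~\cite{cdexplicit,bek} for geometric stopping. For general $n$ there are explicit upper and lower bounds~\cite{kkw}. We know of no earlier bounds that determine the smallest budget up to a factor independent of $n$ and of the other budgets.

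The difficult case is that of one very small budget, which in terms of the value means that one expert is far ahead. Calder and Drenska~\cite{cd} recently studied this regime in the geometric stopping problem, in order to show that no rank-based adversary is globally optimal for $n\geq6$. They proved that if the leader is at $s\to\infty$ and $m$ followers are at $z$, then the value exceeds $s$ by $(1+o(1))e^{-\kappa s}h_m(z)$, where $\kappa=\sqrt2$ and
\begin{equation}\label{eq:cd}
 h_m(z)=\frac14\int_{\R}e^{\kappa b}\Bigl[1-\prod_{i=1}^m\bigl(1-\min\{1,e^{-2\kappa(b-z_i)}\}\bigr)\Bigr]\,db .
\end{equation}
Following them, we subtract the leader and study the correction due to the followers. Two features of \eqref{eq:cd} relate to our results. First, $h_m(0)$ has order $\sqrt m$, so the corrections due to individual followers combine like the square root of a sum of squares. With $c=1$ in \eqref{eq:prior}, follower $i$ alone costs the leader roughly $\sqrt{Tq_i}$. Together the followers should then cost roughly $\sqrt{T(1-q_1)}$, which is the leader's budget. Second, the bracket in \eqref{eq:cd} is the probability of a union of independent events. The analogous property here is that, given that the leader falls below a level $b$, the followers cross $b$ independently.

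In this paper we construct an adversary for which this independence holds exactly, for every horizon and every state. It determines the correction up to a factor $1-1/e$, and hence the frontier. We then prove that the best constant in \eqref{eq:prior} is $c=1$ for every $n\geq2$, and we find the cost of protecting one expert up to a vanishing additive error. The results of~\cite{cd} motivate the value $c=1$, but none of them is assumed.

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} collects facts about random adversaries and binomial tails. Section~\ref{sec:leader} proves the one-leader estimate and deduces the description of the frontier. Section~\ref{sec:hedge} treats general bounded losses and the explicit trade-offs.

\section{Main results}\label{sec:main}

Throughout, $n\geq2$ and $T\geq1$, logarithms are natural, and the horizon is known to the player. We consider two standard games. In a round of the \emph{binary game}, the adversary reveals advice $\xi\in[0,1]^n$, the player predicts $\hat y\in[0,1]$, and the adversary reveals $y\in\{0,1\}$. The player loses $|\hat y-y|$ and expert $i$ loses $|\xi_i-y|$. In a round of the \emph{Hedge game}, the player chooses a probability vector $p$ and the adversary reveals $\ell\in[0,1]^n$. The player loses $p\cdot\ell$ and expert $i$ loses $\ell_i$. A Hedge strategy yields a binary strategy with the same losses, by predicting $\hat y=p\cdot\xi$. Budgets realizable in the Hedge game are therefore realizable in the binary game.

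Let $R_i$ be the total loss of the player minus that of expert $i$. For $x\in\R^n$, the value of the binary game is
\[
 V_T(x)=\inf_{\text{player}}\ \sup_{\text{adversary}}\ \max_i\,(x_i+R_i).
\]
If $r$ is realizable, then $V_T(-r)\leq0$. We write $\phi(x)=\max_ix_i$. Let $S_t$ be a sum of $t$ independent random variables, each equal to $\pm\frac12$ with equal probability, and set
\begin{equation}\label{eq:barrier}
 G_t(a)=\E(S_t-a)_+,\qquad
 B_t(x)=\min_{b\in\R}\Bigl\{b+\sum_{i=1}^nG_t(b-x_i)\Bigr\}.
\end{equation}
The function in braces is convex and piecewise linear in $b$, with at most $n(t+1)$ breakpoints. Thus $B_t(x)$ can be computed with a number of arithmetic operations polynomial in $n$ and $t$. All our lower bounds for more than two experts with a clear leader come from the following estimate.

\begin{theorem}[One-leader estimate]\label{thm:leader}
Let $\gamma_n=1-\bigl(1-\frac1{n-1}\bigr)^{n-1}>1-\frac1e$. For every $n\geq2$, $T\geq1$ and $x\in\R^n$,
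\begin{equation}\label{eq:leader}
 \gamma_n\bigl(B_T(x)-\phi(x)\bigr)\leq V_T(x)-\phi(x)\leq B_T(x)-\phi(x).
\end{equation}
\end{theorem}

The three quantities in \eqref{eq:leader} can be exponentially small in $T$, and $n$ can be exponentially large. Since $\gamma_2=1$, the theorem contains the exact solution for two experts. To restate it in terms of budgets, define
\begin{equation}\label{eq:psi}
 \Psi_T(r)=\min_{u\in\R}\Bigl\{G_T(u)+\sum_{i=2}^nG_T(r_i-r_1-u)\Bigr\}.
\end{equation}
This depends only on the gaps $r_i-r_1$. Our first main result says that it is essentially the least budget that can be given to expert $1$ with these gaps.

\begin{theorem}[The frontier]\label{thm:frontier}
Let $r\in[0,\infty)^n$, with $r_1=\min_ir_i$.
\begin{enumerate}
\item[(i)] If $\Psi_T(r)\leq r_1$, then $r$ is realizable in the binary game. In the Hedge game, $r+CnT^{1/3}\one$ is realizable, where $C$ is an absolute constant.
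\item[(ii)] If $r$ is realizable in either game, then $\Psi_T(r)\leq r_1+\Delta$, where
\[
 \Delta=\min\Bigl\{\frac{r_1}{e-1},\ \frac{6T}{r_1}\Bigr\},
\]
and $\Delta=0$ if $r_1=0$. In other words, $r+\Delta\one$ satisfies the criterion in (i).
\end{enumerate}
\end{theorem}

The error $\Delta$ is always less than $2\sqrt T$, and it is $o(\sqrt T)$ both when $r_1/\sqrt T\to0$ and when $r_1/\sqrt T\to\infty$. Our second main result identifies the constant in \eqref{eq:prior}.

\begin{theorem}[The optimal constant]\label{thm:constant}
For every $n\geq2$, $T\geq1$ and probability vector $q$ with positive entries, the budgets
\[
 r_i=\sqrt{T\log(1/q_i)}
\]
are realizable in both games. For every $n\geq2$ and $0<c<1$, there is a prior $q$ for which \eqref{eq:prior} is realizable in neither game once $T$ is large.
\end{theorem}

\begin{remark}[The constant one half]\label{rem:half}
The obstruction to $c<1$ comes from the expert of largest prior weight. If an additive term is allowed, the same method recovers the constant of the uniform case: in both games,
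\[
 r_i=\sqrt{(T/2)\log(1/q_i)}+\sqrt T/3
\]
is realizable for all $n$, $T$ and $q$. This is proved in Section~\ref{sec:favorite}.
\end{remark}

Finally, the part of the frontier where one budget is small is described by a Kraft inequality, uniformly in the number of experts.

\begin{theorem}[The price of a favorite]\label{thm:favorite}
For $0<\eps<1$ and $0<\pi\leq1$, let
\[
 \Lambda(\eps,\pi)=\sqrt{\tfrac12\log(1/\eps)}+\sqrt{\tfrac12\log(1/(\eps\pi))}.
\]
\begin{enumerate}
\item[(i)] For every positive probability vector $(\pi_2,\dots,\pi_n)$ and every $T$, the budgets $r_1=\eps\sqrt T$ and $r_i=(\Lambda(\eps,\pi_i)+\eps)\sqrt T$ for $i\geq2$ are realizable in both games.
\item[(ii)] Suppose that $(\eps,\rho_2,\dots,\rho_n)\sqrt T$ is realizable in either game for infinitely many $T$. Then there is a positive probability vector $(\pi_2,\dots,\pi_n)$ with $\rho_i\geq\Lambda(\eps,\pi_i)-\delta(\eps)$ for all $i\geq2$. Here $\delta(\eps)$ depends only on $\eps$, and tends to zero as $\eps\to0$.
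\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with a two-stage strategy]
One may run exponential weights on $m=n-1$ experts, and combine the result with the favorite by Koolen's optimal two-expert strategy. The resulting guarantee is $\rho_i=\sqrt{2\log(1/\eps)}+\sqrt{(\log m)/2}+o(1)$. For $m=1/\eps$ this exceeds the optimum in Theorem~\ref{thm:favorite} by the asymptotic factor $3/(1+\sqrt2)$.
\end{remark}

\begin{remark}[Limitations]
We do not obtain an exact formula for the frontier when $n\geq3$, and $B_T$ does not provide one. For example, when $n=3$ the Hedge value at the origin is asymptotic to $\sqrt{8T/(9\pi)}\approx0.532\sqrt T$~\cite{abg}, while $B_T(0)/\sqrt T$ tends to about $0.545$. We do not claim that $\gamma_n$ is optimal. In the Hedge game, the additive term in Theorem~\ref{thm:frontier}(i) is negligible only for $T$ large compared with $n$. Theorems~\ref{thm:constant} and~\ref{thm:favorite}(i) have no such restriction.
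\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Fair adversaries}

We call a randomized adversary in the binary game \emph{fair} if the outcomes $y_1,\dots,y_T$ are independent uniform bits, and the advice in round $t$ is a $\{0,1\}^n$-valued function of $y_1,\dots,y_{t-1}$ and of auxiliary randomness independent of the outcomes. Given $x$, let $X_i$ be $x_i+T/2$ minus the number of mistakes of expert $i$.

\begin{lemma}\label{lem:fair}
Under a fair adversary, each $X_i-x_i$ has the law of $S_T$, and $V_T(x)\geq\E\max_iX_i$.
\end{lemma}

\begin{proof}
The outcome $y_t$ is independent of the past, of the current advice and of the player's prediction. Hence the mistakes of a fixed expert are independent uniform bits, and the total loss $L$ of any player has mean $T/2$. Now take expectations in $\max_i(x_i+R_i)=L-T/2+\max_iX_i$.
\end{proof}

\subsection{Binomial tails}

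For $j\in\mathbb Z$, let $F_t(j)$ be the probability of at least $j$ heads in $t$ fair coin tosses. We have $2F_t(j)=F_{t-1}(j-1)+F_{t-1}(j)$. For $t\geq1$ and $j\leq t$, we may therefore define $z_t(j)\in[0,1]$ by
\begin{equation}\label{eq:z}
 F_{t-1}(j-1)=(1+z_t(j))F_t(j),\qquad F_{t-1}(j)=(1-z_t(j))F_t(j).
\end{equation}

\begin{lemma}\label{lem:tails}
The function $z_t$ is nondecreasing on $\{j\leq t\}$. Moreover, for real $u\geq0$,
\begin{equation}\label{eq:decay}
 \P(S_T>u+1)\leq e^{-2u/T}\,\P(S_T>u).
\end{equation}
\end{lemma}

\begin{proof}
For $j\leq0$ we have $z_t(j)=0$. For $1\leq j\leq t$, let $f$ be the mass function of the number of heads in $t-1$ tosses, and put $h=f(j-1)/F_{t-1}(j-1)$. Then $z_t(j)=h/(2-h)$. The ratios $f(k+1)/f(k)$ decrease in $k$, so $1/h=\sum_{l\geq0}f(j-1+l)/f(j-1)$ is nonincreasing in $j$. This proves the first claim.

For the second, let $j=\lfloor T/2+u\rfloor+1$. The two probabilities are $F_T(j+1)$ and $F_T(j)$, and we may assume $j\leq T$. For $j\leq k\leq T$,
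\[
 \binom T{k+1}\Big/\binom Tk=\frac{T-k}{k+1}\leq\frac{T/2-u}{T/2}\leq e^{-2u/T}.
\]
Summing over $k$ gives \eqref{eq:decay}.
\end{proof}

\subsection{The barrier and its level}

The function $B_t$ is nondecreasing in each coordinate, and it satisfies $B_t(x+a\one)=B_t(x)+a$ and $B_0=\phi$. The minimum in \eqref{eq:barrier} is attained because $n\geq2$. Let $b$ be a minimizer for $t=T$, and let each $X_i-x_i$ have the law of $S_T$. The one-sided derivatives at $b$ give
\begin{equation}\label{eq:level}
 \sum_{i=1}^n\P(X_i>b)\leq1\leq\sum_{i=1}^n\P(X_i\geq b).
\end{equation}
Since $b-x_1+\E(X_1-b)_+=\E(b-X_1)_+$, we also have
\begin{equation}\label{eq:excess}
 B_T(x)-x_1=\E(b-X_1)_++\sum_{i=2}^n\E(X_i-b)_+.
\end{equation}
The substitution $u=x_1-b$ in \eqref{eq:barrier}, together with the symmetry of $S_T$, shows in the same way that
\begin{equation}\label{eq:psiB}
 \Psi_T(r)=B_T(-r)+r_1.
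\end{equation}

The formula \eqref{eq:barrier} is classical. It is the largest expected maximum over \emph{all} couplings of the $X_i$, as shown by Lai and Robbins~\cite{lai} and Meilijson and N\'adas~\cite{meilijson}. Our task is to approach it with a coupling that an adversary can build one round at a time.

\section{The one-leader estimate}\label{sec:leader}

We prove the upper bound in Section~\ref{sec:upper}. The coupling of Section~\ref{sec:coupling} gives the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:crowd} treats states with no clear leader, and Section~\ref{sec:frontier} returns to budgets.

\subsection{Upper bound: the player's strategy}\label{sec:upper}

Sums of binomial potentials are familiar from binomial weighting~\cite{cfhw}, binning~\cite{alw} and drifting games~\cite{drifting}. Here we minimize over the level afresh in each round.

\begin{proposition}\label{prop:upper}
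For every $x$, the player in the binary game can guarantee that $\max_i(x_i+R_i)\leq B_T(x)$.
\end{proposition}

\begin{proof}
Suppose that $t$ rounds remain, and let $x$ now denote the initial vector plus the regrets accumulated so far. Given the advice $\xi$, put $v=\frac12\one-\xi$ and $B^\pm=B_{t-1}(x\pm v)$. Monotonicity and translation equivariance give $|B^+-B^-|\leq1$, so the player may predict
\[
 \hat y=\tfrac12+\tfrac12(B^--B^+).
\]
The next state is $x\pm\bigl(v+(\hat y-\frac12)\one\bigr)$, with the plus sign when $y=0$. At either state, $B_{t-1}$ equals $(B^++B^-)/2$. Since $G_{t-1}$ is convex and $|v_i|\leq\frac12$, for every $b$ we have
\[
 \frac{B^++B^-}2\leq b+\sum_i\frac{G_{t-1}(b-x_i-v_i)+G_{t-1}(b-x_i+v_i)}2\leq b+\sum_iG_t(b-x_i).
\]
Thus the barrier does not increase during play, and it ends as $B_0=\phi$.
\end{proof}

\subsection{Coupling a follower to the leader}\label{sec:coupling}

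From now on expert $1$, the leader, always advises $0$. Its number of mistakes is $N_1=\sum_ty_t$. We write $\mathbf y=(y_1,\dots,y_T)$. The next lemma places a tail event of a follower inside a tail event of the leader, and spreads it evenly there.

\begin{lemma}\label{lem:coupling}
Let $j,k$ be integers with $F_T(k)\leq F_T(j)$ and $F_T(j)>0$. There is a rule for the advice of a follower, using only past outcomes and private randomness, under which its number $N$ of correct predictions satisfies
\begin{equation}\label{eq:coupling}
 \P(N\geq k\mid\mathbf y)=\frac{F_T(k)}{F_T(j)}\,\one_{\{N_1\geq j\}}.
\end{equation}
\end{lemma}

\begin{proof}
If $k<j$, the hypotheses force $j\leq0$, and both events are certain. We may therefore assume $k\geq j$. After $s$ rounds, let $j_s$ be $j$ minus the leader's mistakes so far, and let $k_s$ be $k$ minus the follower's correct predictions so far. The rule will maintain $k_s\geq j_s$.

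Put $t=T-s$. If $k_s\leq t$ and $z_t(k_s)>0$, set
\[
 \theta=z_t(j_s)/z_t(k_s),
\]
which lies in $[0,1]$ by Lemma~\ref{lem:tails}. Otherwise set $\theta=1$. In round $s+1$ the follower advises $1$ with probability $(1+\theta)/2$, and $0$ otherwise. If $k_s=j_s$, then $\theta=1$, so the follower is right exactly when the leader errs, and the two counters remain equal. If $k_s>j_s$, their difference drops by at most one. Hence $k_{s+1}\geq j_{s+1}$ in both cases.

Let $\omega=2y_{s+1}-1$. Define $\mu_s=1+\omega z_t(j_s)$ if $j_s\leq t$, and $\mu_s=0$ otherwise. This is a function of $\mathbf y$, and \eqref{eq:z} gives
\[
 F_{t-1}(j_{s+1})=\mu_sF_t(j_s).
\]
Now condition on $\mathbf y$ and on the follower's advice in the first $s$ rounds. The follower is right in round $s+1$ with probability $(1+\theta\omega)/2$. If $k_s\leq t$, then $\theta z_t(k_s)=z_t(j_s)$, including when $z_t(k_s)=0$. By \eqref{eq:z}, the conditional mean of $F_{t-1}(k_{s+1})$ is then
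\[
 \bigl(1+\theta\omega z_t(k_s)\bigr)F_t(k_s)=\mu_sF_t(k_s).
\]
If $k_s>t$, then $F_t(k_s)=F_{t-1}(k_{s+1})=0$, so the conditional mean is again $\mu_sF_t(k_s)$.

It follows that $\E[F_{T-s}(k_s)\mid\mathbf y]$ and $F_{T-s}(j_s)$ are multiplied by the same factor at every step. Their initial values are $F_T(k)$ and $F_T(j)$, and their final values are $\P(N\geq k\mid\mathbf y)$ and $\one_{\{N_1\geq j\}}$. This proves \eqref{eq:coupling}.
\end{proof}

\begin{remark}[Relation to the profile]
Apply the lemma to every follower, with thresholds $k_i$ and independent private randomness. The probability that at least one follower reaches its threshold is exactly
\[
 F_T(j)\Bigl[1-\prod_{i=2}^n\Bigl(1-\frac{F_T(k_i)}{F_T(j)}\Bigr)\Bigr].
\]
This is the finite-horizon counterpart, at one level $b$, of the integrand in \eqref{eq:cd}.
\end{remark}

\subsection{Lower bound: independent crossings}\label{sec:lower}

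We apply the coupling at the optimal level. Since the $X_i$ may have atoms at that level, the thresholds have to be randomized.

\begin{proposition}\label{prop:events}
Let $b$ satisfy \eqref{eq:level}. There are a fair adversary and events $A_2,\dots,A_n$ with the following properties.
\begin{enumerate}
\item[(i)] The pairs $(X_i,\one_{A_i})$, $i\geq2$, are conditionally independent given $\mathbf y$.
\item[(ii)] For each $i\geq2$, we have $\{X_i>b\}\subseteq A_i\subseteq\{X_i\geq b\}$.
\item[(iii)] The sum $\Theta=\sum_{i\geq2}\P(A_i\mid\mathbf y)$ satisfies $\one_{\{X_1<b\}}\leq\Theta\leq\one_{\{X_1\leq b\}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each follower will use its own independent randomness, which ensures (i). Write $F=F_T$, and for $i\geq2$ let $N_i$ count the correct predictions of expert $i$. Then $X_1=x_1+T/2-N_1$ and $X_i=x_i-T/2+N_i$. Hence there are integers $j$, $k_i$, $j'\in\{j,j+1\}$ and $k_i'\in\{k_i,k_i+1\}$ such that
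\begin{align*}
 \{X_1\leq b\}&=\{N_1\geq j\},&\{X_1<b\}&=\{N_1\geq j'\},\\
 \{X_i\geq b\}&=\{N_i\geq k_i\},&\{X_i>b\}&=\{N_i\geq k_i'\}.
\end{align*}
Put $\sigma=\sum_{i\geq2}F(k_i)$ and $\sigma'=\sum_{i\geq2}F(k_i')$. Condition \eqref{eq:level} says that $\sigma'\leq F(j)$ and $\sigma\geq F(j')$.

Suppose first that $\sigma'<F(j')$. Then $F(k_i')<F(j')$ for every $i$, so $k_i'>j'$ and $k_i\geq j'$. Choose $\lambda\in[0,1]$ with $\lambda\sigma+(1-\lambda)\sigma'=F(j')$. Before play, follower $i$ draws a threshold $K_i$, equal to $k_i$ with probability $\lambda$ and to $k_i'$ otherwise. It then uses Lemma~\ref{lem:coupling} with the pair $(j',K_i)$. The events $A_i=\{N_i\geq K_i\}$ satisfy (ii), and \eqref{eq:coupling} gives $\Theta=\one_{\{N_1\geq j'\}}$.

Suppose next that $F(j')\leq\sigma'\leq F(j)$, and take $A_i=\{N_i\geq k_i'\}$. If $\sigma'=0$, then these events and $\{X_1<b\}$ are null, and the followers may all copy the leader. Otherwise write $\sigma'=\lambda F(j)+(1-\lambda)F(j')$ with $\lambda\in[0,1]$, taking $\lambda=1$ if $\sigma'=F(j)$. Follower $i$ uses Lemma~\ref{lem:coupling} with the pair $(j,k_i')$ with probability $\lambda F(j)/\sigma'$, and with the pair $(j',k_i')$ with probability $(1-\lambda)F(j')/\sigma'$. The first pair is allowed because $F(k_i')\leq\sigma'\leq F(j)$. The second is used only if $F(j')>0$ and $\sigma'<F(j)$. In that case $k_i'>j$, so $k_i'\geq j'$ and it is allowed too. Now \eqref{eq:coupling} gives
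\[
 \Theta=\lambda\one_{\{N_1\geq j\}}+(1-\lambda)\one_{\{N_1\geq j'\}},
\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leader}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, relabel so that $x_1=\phi(x)$. Let $b$ be a minimizer in \eqref{eq:barrier}, and use the adversary of Proposition~\ref{prop:events}. Put $Y_i=\one_{A_i}(X_i-X_1)$ for $i\geq2$. By (iii), $X_1\leq b$ almost surely on $A_i$. Together with (ii), this gives
\[
 Y_i=(X_i-b)_++\one_{A_i}(b-X_1)_+\geq0 .
\]
Since $X_1$ is a function of $\mathbf y$ and $\Theta=1$ on $\{X_1<b\}$, \eqref{eq:excess} yields
\begin{equation}\label{eq:sumY}
 \sum_{i\geq2}\E Y_i=\sum_{i\geq2}\E(X_i-b)_++\E\bigl[\Theta\,(b-X_1)_+\bigr]=B_T(x)-x_1.
\end{equation}

It remains to compare the maximum of the $Y_i$ with their sum, for which we use the standard correlation gap argument; see~\cite{adsy}. Fix $u>0$, and let $m=n-1$ and $P=\sum_{i\geq2}\P(Y_i>u\mid\mathbf y)$. Then $P\leq\Theta\leq1$. Conditional independence and the arithmetic--geometric mean inequality give
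\[
 \P\bigl(\max_{i\geq2}Y_i>u\bigm|\mathbf y\bigr)\geq1-(1-P/m)^m\geq\gamma_nP,
\]
where the last step is concavity on $[0,1]$. Integrating in $u$ and taking expectations, we obtain $\E\max_iY_i\geq\gamma_n\sum_i\E Y_i$. Finally, $\max_iX_i\geq X_1+\max_{i\geq2}Y_i$ and $\E X_1=x_1$. Lemma~\ref{lem:fair} and \eqref{eq:sumY} complete the proof.
\end{proof}

\subsection{States with no clear leader}\label{sec:crowd}

When $B_T(x)-\phi(x)$ is much larger than $\sqrt T$, a factor $\gamma_n$ is too large a loss. In that case the classical adversary with independent advice~\cite{cfhhsw} is accurate.

\begin{lemma}\label{lem:crowd}
If $D=B_T(x)-\phi(x)>0$, then $B_T(x)-V_T(x)\leq6T/D$.
\end{lemma}

\begin{proof}
Let $x_1=\phi(x)$, let $b$ be a minimizer in \eqref{eq:barrier}, and put $a=b-x_1$ and $Q(w)=\sum_i\P(X_i>w)$. By \eqref{eq:level}, we have $Q(b)\leq1$, $Q(w)\geq1$ for $w<b$, and $a\leq T/2$. By \eqref{eq:decay},
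\begin{equation}\label{eq:Q}
 Q(w+1)\leq e^{-2(w-x_1)/T}Q(w)\qquad(w\geq x_1).
\end{equation}
Summing a geometric series, and using $1/(1-e^{-v})\leq1+1/v$, gives
\begin{equation}\label{eq:Qint}
 \sum_iG_T(w-x_i)=\int_w^\infty Q\leq Q(w)\Bigl(1+\frac T{2(w-x_1)}\Bigr)\qquad(w>x_1).
\end{equation}
If $a<\sqrt T$, we test \eqref{eq:barrier} at $w=x_1+\sqrt T$, where $Q(w)\leq1$. This gives $D\leq\frac52\sqrt T$. Theorem~\ref{thm:leader} then yields $B_T(x)-V_T(x)\leq D/e\leq3T/D$.

Assume now that $a\geq\sqrt T$. By \eqref{eq:Qint} and $a\leq T/2$, we have $\int_b^\infty Q\leq T/a$, so $D\leq a+T/a\leq2a$. Let all advice consist of independent uniform bits. The $X_i$ are then independent, and with $M=\max_iX_i$, Lemma~\ref{lem:fair} gives
\begin{equation}\label{eq:gap}
 B_T(x)-V_T(x)\leq\frac Ta+\E(b-M)_+=\frac Ta+\int_{-\infty}^b\P(M\leq w)\,dw.
\end{equation}
For $0<u\leq a/2$, apply \eqref{eq:Q} $\lceil u\rceil-1$ times starting from $b-u$. We end at a point below $b$, so
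\[
 Q(b-u)\geq e^{a(u-1)/T}\geq\tfrac12+au/T.
\]
Since $\P(M\leq w)\leq e^{-Q(w)}$, the interval $[b-a/2,b]$ contributes at most $e^{-1/2}T/a$ to the integral in \eqref{eq:gap}. For $w\leq b-a/2$, we separate the first expert to get
\[
 \P(M\leq w)\leq\P(X_1\leq w)\,e^{1-Q(w)}\leq\P(X_1\leq w)\,e^{1/2-a^2/(2T)}.
\]
The integral of $\P(X_1\leq w)$ over this range is $\E(a/2-S_T)_+\leq a/2+\sqrt T/4\leq3a/4$. As $ve^{-v/2}\leq2/e$, this range contributes at most $\frac32e^{-1/2}T/a$. The right side of \eqref{eq:gap} is therefore less than $3T/a\leq6T/D$.
\end{proof}

\subsection{The frontier: proof of Theorem~\ref{thm:frontier}}\label{sec:frontier}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
By \eqref{eq:psiB}, the hypothesis of (i) says that $B_T(-r)\leq0$. Proposition~\ref{prop:upper} then realizes $r$ in the binary game. The assertion for the Hedge game follows from Lemma~\ref{lem:lindeberg} below.

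For (ii), let $x=-r$. Then $\phi(x)=-r_1$, $V_T(x)\leq0$ and $B_T(x)-\phi(x)=\Psi_T(r)$. Theorem~\ref{thm:leader} gives $\gamma_n\Psi_T(r)\leq r_1$, and hence $\Psi_T(r)\leq r_1+r_1/(e-1)$. If $\Psi_T(r)>r_1>0$, then Lemma~\ref{lem:crowd} also gives
\[
 \Psi_T(r)-r_1=B_T(x)\leq B_T(x)-V_T(x)\leq6T/r_1.\qedhere
\]
\end{proof}

\section{The Hedge game}\label{sec:hedge}

In the Hedge game the adversary can use biased coins, so the binomial barrier has to be modified. We give a general strategy in Section~\ref{sec:strategy}, and then choose its potentials to prove Theorems~\ref{thm:constant} and~\ref{thm:favorite}.

\subsection{A strategy from one-dimensional potentials}\label{sec:strategy}

We call a sequence $f_0,\dots,f_T$ of convex nonincreasing functions on $\R$ \emph{admissible} if $f_0(a)\geq(-a)_+$ and
\begin{equation}\label{eq:admissible}
 f_t(a)\geq\theta f_{t-1}(a+\theta-1)+(1-\theta)f_{t-1}(a+\theta)\qquad(0\leq\theta\leq1,\ 1\leq t\leq T).
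\end{equation}
The strategy below plays discrete derivatives of the potentials, as in~\cite{luo,hlpr}. It evaluates them at a level chosen so that they sum to one.

\begin{proposition}\label{prop:hedge}
Let $(f^i_t)_t$ be admissible for each $i$, and put
\[
 \Phi_t(x)=\inf_{b\in\R}\Bigl\{b+\sum_if^i_t(b-x_i)\Bigr\}.
\]
In the Hedge game, the player can guarantee that $\max_i(x_i+R_i)\leq\Phi_T(x)$. In particular, $r$ is realizable if $\sum_if_T^i(r_i-d)\leq d$ for some $d\in\R$.
\end{proposition}

\begin{proof}
Suppose that $t$ rounds remain and the state is $x$. Define
\[
 \Gamma(w)=w+\sum_if^i_{t-1}(w-x_i),\qquad p_i(w)=f^i_{t-1}(w-1-x_i)-f^i_{t-1}(w-x_i)\geq0.
\]
Taking $\theta=0$ in \eqref{eq:admissible} shows that $f^i_{t-1}(a)\geq(-a)_+$. Hence $p_i(w)\to0$ as $w\to\infty$, while by convexity its limit as $w\to-\infty$ is at least one. By continuity there is a $w$ with $\sum_ip_i(w)=1$, which is equivalent to $\Gamma(w-1)=\Gamma(w)$. The player chooses $p=p(w)$.

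Put $g=\one-\ell$. The next state is $x'=x+g-(p\cdot g)\one$. By translation equivariance of $\Phi_{t-1}$ and convexity of the potentials,
\[
 \Phi_{t-1}(x')\leq w+\sum_i\bigl(f^i_{t-1}(w-x_i)+g_ip_i\bigr)-p\cdot g=\Gamma(w).
\]
We claim that $\Gamma(w)\leq\Phi_t(x)$. If $b\in[w-1,w]$, then \eqref{eq:admissible} with $\theta=w-b$ gives
\[
 b+\sum_if_t^i(b-x_i)\geq\theta\Gamma(w-1)+(1-\theta)\Gamma(w)=\Gamma(w).
\]
For all other $b$, the choice $\theta=0$ bounds the left side below by $\Gamma(b)$. This is at least $\Gamma(w)$, because $\Gamma$ is convex and takes equal values at $w-1$ and $w$. The claim follows, so $\Phi_t$ does not increase during play, and $\Phi_0\geq\phi$. For the last assertion, take $x=-r$ and $b=-d$.
\end{proof}

\begin{lemma}\label{lem:lindeberg}
In the Hedge game, the player can guarantee that $\max_i(x_i+R_i)\leq B_T(x)+CnT^{1/3}$, where $C$ is an absolute constant.
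\end{lemma}

\begin{proof}
Let $\chi$ be the convolution of $w\mapsto w_+$ with a fixed even mollifier, rescaled to have support in $[-\eta,\eta]$. Then $\chi$ is convex and nondecreasing, $w_+\leq\chi(w)\leq w_++\eta$, and $|\chi'''|\leq C_0\eta^{-2}$. Put $\chi_t(w)=\E\chi(w+S_t)$. Suppose that $\zeta$ is centered, with $|\zeta|\leq1$ and $\E\zeta^2\leq\frac14$. Two Taylor expansions and $\chi_{t-1}''\geq0$ give
\[
 \E\chi_{t-1}(w+\zeta)\leq\chi_{t-1}(w)+\tfrac18\chi_{t-1}''(w)+\tfrac16C_0\eta^{-2}\leq\chi_t(w)+\tfrac13C_0\eta^{-2}.
\]
Hence $f_t(a)=\chi_t(-a)+C_0t\eta^{-2}$ is admissible, and $f_T\leq G_T+\eta+C_0T\eta^{-2}$. Take $\eta=T^{1/3}$ and apply Proposition~\ref{prop:hedge}.
\end{proof}

For explicit budgets we use exponential potentials, with a different rate for each expert. Put
\[
 H_\mu(\alpha)=\frac1{e\mu}\exp\Bigl(-\mu\alpha+\frac{\mu^2}8\Bigr)\qquad(\mu>0,\ \alpha\in\R).
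\]

\begin{lemma}\label{lem:exp}
The budgets $r=\rho\sqrt T$ are realizable in the Hedge game if, for some $\mu_1,\dots,\mu_n>0$ and $d\in\R$, either
\begin{equation}\label{eq:crit1}
 \sum_{i=1}^nH_{\mu_i}(\rho_i-d)\leq d,
\end{equation}
or
\begin{equation}\label{eq:crit2}
 H_{\mu_1}(d-\rho_1)+\sum_{i=2}^nH_{\mu_i}(\rho_i-d)\leq\rho_1.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>0$, let $f_t(a)=(e\lambda)^{-1}e^{-\lambda a+\lambda^2t/8}$. The inequality $e^{v-1}\geq v$ gives $f_0(a)\geq(-a)_+$. Hoeffding's lemma~\cite{hoeffding}, which states that $\E e^{\lambda\zeta}\leq e^{\lambda^2/8}$ for a centered $\zeta$ with values in an interval of length one, gives \eqref{eq:admissible}. For $\lambda=\mu/\sqrt T$ we have $f_T(\alpha\sqrt T)=\sqrt T\,H_\mu(\alpha)$. Thus \eqref{eq:crit1} suffices, by Proposition~\ref{prop:hedge}.

For \eqref{eq:crit2}, we give the leader the reflected potential. The convex functions $\psi_t(a)=-a+f_t(-a)$ satisfy \eqref{eq:admissible}, again by Hoeffding's lemma, and $\psi_0(a)\geq(-a)_+$. Their nonincreasing envelopes $\tilde\psi_t(a)=\inf_{a'\leq a}\psi_t(a')$ are convex and inherit both properties, so they are admissible. Moreover,
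\[
 \tilde\psi_T\bigl((\rho_1-d)\sqrt T\bigr)\leq\sqrt T\bigl(d-\rho_1+H_{\mu_1}(d-\rho_1)\bigr).
\]
Using $\tilde\psi_t$ for expert $1$ in Proposition~\ref{prop:hedge} proves the claim.
\end{proof}

\subsection{The optimal constant: proof of Theorem~\ref{thm:constant}}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $\rho_i=\sqrt{\log(1/q_i)}$, and label the experts so that $q_1$ is largest. For every $d$,
\begin{equation}\label{eq:square}
 H_{2\rho_i}(\rho_i-d)=\frac1{2e\rho_i}\exp\Bigl(-\rho_i^2+2d^2-\tfrac12(\rho_i-2d)^2\Bigr)\leq\frac{q_ie^{2d^2}}{2e\rho_i}.
\end{equation}
If $q_1\leq\frac23$, then $\rho_i^2\geq\log\frac32>1/e$ for all $i$. With $d=\frac12$, the sum of \eqref{eq:square} over $i$ is at most $e^{-1/2}/(2\rho_1)\leq\frac12$, and \eqref{eq:crit1} holds.

Suppose that $q_1>\frac23$. Put $\eps=1-q_1$, $L=\log(1/\eps)>1$ and $d=\sqrt L/2$. For $i\geq2$ we have $\rho_i\geq\sqrt L$, so \eqref{eq:square} gives
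\[
 \sum_{i\geq2}H_{2\rho_i}(\rho_i-d)\leq\frac{\eps\,e^{L/2}}{2e\sqrt L}\leq\frac{\sqrt\eps}{2e}.
\]
The inequality $\log(1/v)\leq(1-v)/\sqrt v$, applied at $v=\eps$ and $v=1-\eps$, shows that $L\rho_1^2\leq\sqrt{\eps(1-\eps)}\leq\frac12$. With $\mu_1=2\sqrt L$, it follows that
\[
 H_{\mu_1}(d-\rho_1)=\frac{\sqrt\eps\,e^{2\sqrt L\rho_1}}{2e\sqrt L}\leq\frac{\sqrt\eps\,e^{\sqrt2}}{2e}.
\]
Since $1+e^{\sqrt2}<5.2<2e$ and $\sqrt\eps\leq\rho_1$, condition \eqref{eq:crit2} holds. This proves realizability in the Hedge game, and hence in the binary game.

For optimality, two experts suffice. Let $q_i=\eps$ for $i\geq2$, let $q_1=1-(n-1)\eps$, and let $r$ be given by \eqref{eq:prior}. Suppose that $r$ is realizable. Lemma~\ref{lem:fair}, with experts $1$ and $2$ always disagreeing, gives $\E\max\{-r_1-S_T,\,-r_2+S_T\}\leq0$. Therefore $r_1\geq\E(2S_T-r_2)_+$. If this holds for infinitely many $T$, the central limit theorem yields
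\[
 \sqrt{c\log(1/q_1)}\geq\E\bigl(Z-\sqrt{c\log(1/\eps)}\bigr)_+,
\]
where $Z$ is standard normal. As $\eps\to0$, the left side is $O(\eps^{1/2})$ and the right side is $\eps^{c/2+o(1)}$. For $c<1$ and small $\eps$ this is impossible.
\end{proof}

\subsection{The price of a favorite: proof of Theorem~\ref{thm:favorite}}\label{sec:favorite}

For $\alpha\geq0$, the choice $\mu=4\alpha+2$ gives
\begin{equation}\label{eq:third}
 H_\mu(\alpha)=\frac{e^{-1/2}}{4\alpha+2}\,e^{-2\alpha^2}\leq\frac13e^{-2\alpha^2}.
\end{equation}
Remark~\ref{rem:half} follows at once from \eqref{eq:crit1} with $d=\frac13$.

\begin{proof}[Proof of Theorem~\ref{thm:favorite}]
For (i), take $d=\eps+\sqrt{\frac12\log(1/\eps)}$. By \eqref{eq:third}, the rates can be chosen so that the left side of \eqref{eq:crit2} is at most $\frac13(\eps+\sum_i\eps\pi_i)<\eps$.

For (ii), let $r=(\eps,\rho_2,\dots,\rho_n)\sqrt T$ be realizable. The lower bound in \eqref{eq:leader} remains true when $\phi(x)$ is replaced by the coordinate $x_1\leq\phi(x)$. By \eqref{eq:psiB}, we obtain $\Psi_T(r)\leq r_1/\gamma_n<1.6\,\eps\sqrt T$.

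Let $G(\alpha)=\E(Z/2-\alpha)_+$, which is a decreasing bijection from $\R$ to $(0,\infty)$. The law of $S_T/\sqrt T$ converges to that of $Z/2$ in the first Wasserstein distance, so $G_T(\alpha\sqrt T)/\sqrt T\to G(\alpha)$ uniformly in $\alpha$. Taking $T$ large, we find $u\in\R$ with
\[
 G(u)+\sum_{i\geq2}G(\rho_i-\eps-u)\leq2\eps.
\]
Choose a probability vector $\pi$ with $\pi_i\geq G(\rho_i-\eps-u)/(2\eps)$ for all $i\geq2$. Then $u\geq G^{-1}(2\eps)$ and $\rho_i-\eps-u\geq G^{-1}(2\eps\pi_i)$, so
\[
 \rho_i\geq G^{-1}(2\eps)+G^{-1}(2\eps\pi_i)\geq\Lambda(\eps,\pi_i)-\delta(\eps),
\]
where
\[
 \delta(\eps)=2\sup_{0<v\leq\eps}\Bigl|G^{-1}(2v)-\sqrt{\tfrac12\log(1/v)}\Bigr|.
\]
Finally, $\log G(\alpha)=-2\alpha^2+O(\log\alpha)$ as $\alpha\to\infty$, and therefore $\delta(\eps)\to0$ as $\eps\to0$.
\end{proof}

\end{document}
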